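\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hup}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbf a}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}
\newtheorem*{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Eta quotients and the old subvariety of $J_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

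\begin{abstract}
We determine the kernel of the degeneracy map into $J_0(N)$ from any family
of pairwise coprime levels with product $N$. It is described by rational
powers of the eta function. For $N=pq$ this settles Mazur's question on the
old subvariety, which Ribet answered up to $2$-groups: the images of
$J_0(p)^2$ and $J_0(q)^2$ meet in a cyclic group whose order is the numerator
of $\gcd(p-1,q-1)/12$. For two arbitrary coprime levels the intersection is
the torsion product of two explicit finite groups. We also determine the old
subvariety when $N$ is powerful and divisible by the cubes of two primes.
\end{abstract}
\maketitle

\section{Introduction}
The old forms of Atkin and Lehner \cite{AL} have a geometric counterpart.
Whenever $dM$ divides $N$, the map $z\mapsto dz$ induces a degeneracy map
$J_0(M)\to J_0(N)$, and the images of these maps for $M\ne N$ generate the old
subvariety of $J_0(N)$. The theory of new forms describes this abelian variety
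up to isogeny. Mazur \cite[\S2]{Ma2} asked for its exact structure, which
amounts to finding the kernel of the sum of the degeneracy maps. For the two
maps $J_0(M)\to J_0(Mp)$ with $p\nmid M$, Ribet \cite{Ri1} deduced from
Ihara's lemma that the kernel is a copy of the Shimura subgroup, and Ling
\cite{Li2} treated further cases with a single lower level. The first case
with two lower levels is $N=pq$, where one has to intersect the images of
$J_0(p)^2$ and $J_0(q)^2$. Ribet \cite{Ri2} found the odd part of this
intersection. Ling \cite{Li1} studied the $2$-primary part of the kernel, and
determined its intersection with the Eisenstein kernels when neither prime is
$1$ modulo $16$. As far as we know, the $2$-primary part has remained open.
In this paper we find the whole kernel. We do so for any number of pairwise
coprime levels, which need not be prime or square-free. We also answer
Mazur's question for a family of levels with arbitrarily many prime factors.

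As in \cite{Ri2}, we start from the fact that a subgroup common to two coprime
levels has good reduction everywhere. We make no use of the structure of
Hecke algebras at Eisenstein primes. Instead we attach to a torsion point the
Fourier expansion of a root of a modular function. By the unbounded
denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}, this expansion
determines the point up to the Shimura subgroup. Najman, Nie, Wei, Zhu and Zou
\cite{NNWZZ} combine that theorem with product expansions and the
Eichler--Shimura relation in their proof of the generalized Ogg conjecture,
and they credit earlier uses of it to Yin and to Chi, Liu and Nie.
Propositions~\ref{prop:kappa} and~\ref{prop:hecke} and Lemma~\ref{lem:mu} below
are versions of tools found in \cite{NNWZZ}, and we prove them in the form
that we need. Subgroups of multiplicative type were studied earlier by Mazur
\cite{Ma1} and Vatsal \cite{Va}. We compare the product expansions coming from
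the two levels and show that they must be those of eta quotients. Powerful
levels are treated by a separate topological argument.

\section{The main results}\label{sec:main}
Let $\Hup$ be the upper half plane and $\Hup^*=\Hup\cup\mathbb P^1(\Q)$. Since
$q$ will denote a prime, we put $t=e^{2\pi iz}$. A \emph{character} of a
congruence subgroup $\Gamma\subset\SL_2(\Z)$ is a homomorphism
$\chi:\Gamma\to\Q/\Z$. A function $f$ on $\Hup$ has weight $k\in\Z$ and
character $\chi$ if
\[
f(\gamma z)=e^{2\pi i\chi(\gamma)}(cz+d)^kf(z)
\qquad\text{for all }\gamma=\mat abcd\in\Gamma .
\]
We call $\chi$ a \emph{congruence character} if its kernel is a congruence
subgroup, and \emph{unramified} if it vanishes on every element with a fixed
point in $\Hup^*$. Dirichlet characters modulo $M$ are written additively and
viewed as characters of $\Gamma_0(M)$ through the lower right entry.

We identify the torsion points of the Jacobian of $\Gamma\backslash\Hup^*$ with
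the unramified characters: if $mD=\operatorname{div}F$, the class of $D$
corresponds to the character of the meromorphic function $F^{1/m}$ on $\Hup$.
The degeneracy map $V_d:J_0(M)\to J_0(N)$, for $dM\mid N$, is then given by
$f(z)\mapsto f(dz)$. The Shimura subgroup $\Sigma(M)\subset J_0(M)$ consists of
the unramified Dirichlet characters.

We also use the $V_d$ as formal symbols, with $V_dV_e=V_{de}$. For
$a=\sum_{d\mid M}a_dV_d$ with $a_d\in\Q$ put
\[
|a|=\sum_d a_d,\qquad \eta_a(z)=\prod_{d\mid M}\eta(dz)^{a_d},
\]
where powers are defined by $\log\eta(z)=\pi iz/12+\sum_n\log(1-t^n)$. If
$|a|\in2\Z$, then $\eta_a$ has weight $|a|/2$ and a character $\eps(a)$ on
$\Gamma_0(M)$. Let $P(M)\subset J_0(M)$ be the group of unramified characters
of the form
\[
x=\eps(a)+\psi,\qquad |a|\in2\Z,\quad\psi\text{ a Dirichlet character modulo }M.
\]
We shall see in Lemma~\ref{lem:P} that $P(M)$ is finite, that
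$\ex(x)=a\bmod\Z$ depends only on $x$, and that the kernel of $\ex$ on $P(M)$
is $\Sigma(M)$. We put
\[
C(M)=\ex(P(M))\subset\bigoplus_{d\mid M}(\Q/\Z)V_d .
\]
For a prime $p$, let $n_p$ be the numerator of $(p-1)/12$. By
Lemma~\ref{lem:prime}, for $x\in P(p)$ we have $\ex(x)=c(x)(V_1-V_p)$, where
$c$ maps $P(p)$ onto $n_p^{-1}\Z/\Z$.

\begin{remark}
To be unramified is one linear condition on $(a,\psi)$ for $-1$, for each cusp
and for each elliptic point. So $P(M)$ and $C(M)$ can be computed from the
transformation law of $\eta$ alone. The group $P(p)$ has order $n_p^2$.
Compare Csirik \cite{Cs}, who describes the Eisenstein kernel of $J_0(p)$ by
means of modular units.
\end{remark}

Our first theorem answers Mazur's question for $N=pq$.

\begin{thm}\label{thm:pq}
Let $p$ and $q$ be distinct primes. The kernel of
\[
J_0(p)^2\times J_0(q)^2\to J_0(pq),\qquad
(x,x',y,y')\mapsto V_1x+V_qx'+V_1y+V_py',
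\]
consists of the points $(x,-x,-y,y)$ with $x\in P(p)$, $y\in P(q)$ and
$c(x)=c(y)$. It has order $n_pn_q\gcd(n_p,n_q)$. The images of $J_0(p)^2$ and
$J_0(q)^2$ meet in a cyclic group of order $\gcd(n_p,n_q)$.
\end{thm}

This is a special case of the next two theorems.

\begin{thm}\label{thm:coprime}
Let $N=M_1\cdots M_s$ with the $M_i$ pairwise coprime, and let
\[
\Phi:\prod_{i=1}^s\ \prod_{d\mid N/M_i}J_0(M_i)\to J_0(N),\qquad
(x_{i,d})\mapsto\sum_{i,d}V_dx_{i,d}.
\]
Then $(x_{i,d})$ lies in the kernel of $\Phi$ if and only if
\begin{enumerate}
\item $x_{i,d}\in P(M_i)$ for all $i$ and $d$,
\item $\sum_{i,d}V_d\,\ex(x_{i,d})=0$,
\item $\sum_dx_{i,d}=0$ for every $i$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:tor}
Let $N=M_1M_2$ with $M_1$, $M_2$ coprime, and let
$A_i=\sum_{d\mid N/M_i}V_dJ_0(M_i)$. Then all points of $A_1\cap A_2$ are
rational, and
\[
A_1\cap A_2\cong\Tor_1^{\Z}\bigl(C(M_1),C(M_2)\bigr).
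\]
\end{thm}

For any $N$, the old subvariety is the image of
\[
\delta:\prod_{p\mid N}J_0(N/p)^2\to J_0(N),\qquad
(x_p,x_p')_p\mapsto\sum_p(V_1x_p+V_px_p').
\]
The identity component of $\ker\delta$ is given by Atkin--Lehner theory, so
the problem is to find the group of components.

\begin{thm}\label{thm:powerful}
Suppose that $p^2\mid N$ for every prime $p\mid N$, and that $p^3\mid N$ for at
least two primes $p$. If $N$ is not a square, then $\ker\delta$ is connected.
If $N$ is a square, its group of components is
\[
\prod_{p^4\mid N}(\Z/p\Z)^{m_p},\qquad
m_p=\varphi\bigl(\sqrt N/R\bigr)\prod_{r\mid N,\ r\ne p}\beta_r .
\]
Here $p$ and $r$ run over primes, $R$ is the product of the primes dividing
$N$, and $\beta_r$ is $r-2$ if $r^2\|N$ and $r-1$ otherwise.
\end{thm}

\begin{remark}
We do not determine $\ker\delta$ for every $N$. For general $N$,
Theorem~\ref{thm:coprime} describes the part of the old subvariety that comes
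from the prime power levels dividing $N$.
\end{remark}

\section{Characters and their expansions}
In this section we describe the congruence characters, and then study
arbitrary characters modulo congruence characters.

\subsection{Congruence characters}
Put $\tau=\mat1101$ and $\bar\tau_M=\mat10M1$. The transformation law of
$\log\eta$ gives
\begin{equation}\label{eq:values}
\eps(a)(\tau)=\frac1{24}\sum_dda_d,\qquad
\eps(a)(\bar\tau_M)=-\frac1{24}\sum_d\frac Mda_d .
\end{equation}
If $a$ has integer coefficients, then $\eps(a)$ is a congruence character.

\begin{lem}\label{lem:cong}
\begin{enumerate}
\item A congruence character of $\Gamma_1(M)$ that vanishes on $\tau$ and
$\bar\tau_M$ is zero.
\item Every congruence character $\chi$ of $\Gamma_0(M)$ has the form
$\eps(a)+\psi$, with $a$ integral, $|a|$ even and $\psi$ a Dirichlet character
modulo $M$.
\end{enumerate}
\end{lem}
\begin{proof}
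A congruence character extends continuously to the closure of the group in
$\prod_p\SL_2(\Z_p)$, and this closure is a product of local groups.

(1) The extension vanishes on $\mat1{\Z_p}01$ and $\mat10{M\Z_p}1$ for each
$p$. If $p\nmid M$, these generate $\SL_2(\Z_p)$. If $p\mid M$, they generate
the local group by the triangular decomposition and the identity
\[
\mat1101\mat10{u-1}1=\mat10{(u-1)/u}1\mat u00{1/u}\mat1{1/u}01,
\qquad u\in1+M\Z_p .
\]

(2) Write $\chi=\sum_p\chi_p$. Conjugation by $\diag(u,u^{-1})$, with
$u\in\Z_p^\times$, shows that $\chi_p(\tau)$ and $\chi_p(\bar\tau_M)$ are killed
by every $u^2-1$, hence by $24$. So $\chi(\tau)=\alpha/24$ and
$\chi(\bar\tau_M)=-\beta/24$ with $\alpha,\beta\in\Z/24\Z$. If $p\nmid M$, then
$12\chi_p=0$ and $\bar\tau_M$ is conjugate to $\tau^{-M}$ in $\SL_2(\Z_p)$.
Also $\tau\bar\tau_2^{-1}$ has order $4$. This gives the following constraints:
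\begin{itemize}
\item if $3\nmid M$, then $\beta\equiv M\alpha\pmod3$;
\item if $M$ is odd, then $\alpha$ is even and $\beta\equiv M\alpha\pmod8$;
\item if $2\|M$, then $\alpha\equiv\beta\pmod2$.
\end{itemize}
By \eqref{eq:values}, the choices $a=2V_1$, $2V_M$ and $V_1+V_M$ give the pairs
$(\alpha,\beta)=(2,2M)$, $(2M,2)$ and $(1+M,1+M)$. If $4\mid M$, then
$a=V_1+V_2$ gives $(3,3M/2)$. Looking modulo $3$ and modulo $8$, we see that
these generate all pairs that satisfy the constraints. So for a suitable $a$
the character $\chi-\eps(a)$ vanishes on $\tau$ and $\bar\tau_M$, and by (1) it
vanishes on $\Gamma_1(M)$.
\end{proof}

Let
\[
\Omega=\varinjlim_\Gamma\Hom(\Gamma,\Q/\Z),
\]
the limit being taken over congruence subgroups under restriction. A character
has class zero in $\Omega$ exactly when it is a congruence character. The
group $\GL_2(\Q)^+$ acts on $\Omega$ on the right. On the class of a function
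$f$ this action is $f\mapsto f\circ g$, and $V_d$ is the action of
$\diag(d,1)$. The next lemma is close to results in \cite[\S4]{CDT}.

\begin{lem}\label{lem:inv}
The only element of $\Omega$ fixed by $\SL_2(\Z)$ is zero.
\end{lem}
\begin{proof}
Such an element is represented by a character of $\Gamma(n)$ that is invariant
under conjugation by $\SL_2(\Z)$, for some $n$ divisible by $12$. The groups
$\SL_2(\Z)$ and $\SL_2(\Z/n\Z)$ have the same abelianization. By the five-term
exact sequence, $\Gamma(n)/[\Gamma(n),\SL_2(\Z)]$ is therefore a quotient of
$H_2(\SL_2(\Z/n\Z),\Z)$, which has order $2$ when $4\mid n$ by Beyl's theorem
\cite{Be}. So there is at most one nonzero invariant character. The congruence
character
\[
1+n\mat abcd\mapsto\frac{a+b+c}2
\]
is nonzero. Using $a\equiv d\pmod2$, one checks that it is invariant under
$\tau$ and $\mat0{-1}10$. It is therefore the only one.
\end{proof}

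\subsection{The expansion of a character}
For $N\ge5$ we use the model of $X_1(N)$ that classifies embeddings of
$\mu_N$; see \cite{DI}. It is smooth and projective over $\Z[1/N]$, the cusp
$\infty$ is a section with completed local ring $\Z[1/N][[t]]$, and the Galois
group acts on functions through their Fourier coefficients.

For a number field $K$ put $R_K=\OO_K((t))\otimes\Q$. The ring $\OO_K[[t]]$ is
regular and its Picard group is that of $\OO_K$. Hence $R_K$ is a unique
factorization domain. Its units are
\begin{equation}\label{eq:units}
R_K^\times=K^\times\cdot t^{\Z}\cdot(1+t\OO_K[[t]]).
\end{equation}
Indeed, up to a power of $t$ a unit generates $\mathfrak b\OO_K[[t]]$ for a
fractional ideal $\mathfrak b$ of $K$, and then its constant term generates
$\mathfrak b$. Regular functions on $Y_1(N)_K$ have bounded denominators
\cite[Theorem 3.52]{Sh}, so Fourier expansion gives a dominant morphism
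$\Spec R_K\to Y_1(N)_K$.

Let $\chi$ be a character of $\Gamma_1(N)$ with $m\chi=0$. By Kummer theory,
$\chi$ is the character of a meromorphic function $f$ of weight $0$ with
$f^m\in K(X_1(N))$ for some $K$. The divisor of $f^m$ on $Y_1(N)$ is divisible
by $m$, and $f$ is unique up to a factor in $\Qbar(X_1(N))^\times$. We take $f$
to have leading coefficient $1$. Pulling back to $R_K$, we see that $f^m$ is a
unit times an $m$-th power. By \eqref{eq:units},
\begin{equation}\label{eq:factor}
f=t^h\,w\,G,\qquad h\in\Q,\quad G\in\Frac R_K,\quad w\in1+tK[[t]],\quad
w^m\in1+t\OO_K[[t]].
\end{equation}
Call a series in $1+t\Qbar[[t]]$ \emph{integral} if it lies in $1+t\OO_K[[t]]$
for some $K$, and let $\kappa(\chi)$ be the class of $w$ modulo integral
series. If a series in $1+tK[[t]]$ belongs to $\Frac R_K$ and has an integral
power, then it is a unit of $R_K$ and so is integral. Hence $\kappa(\chi)$ does
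not depend on the choices made, nor on $N$.

The map $\kappa$ is a homomorphism, and it carries $V_d$ to $t\mapsto t^d$. The
Galois group of $\Q$ acts on characters through the coefficients of $f$. This
extends its action on the torsion of $J_1(N)$, and $\kappa$ is equivariant.

\begin{prop}\label{prop:kappa}
We have $\kappa(\chi)=1$ if and only if $\chi$ is a congruence character.
\end{prop}
\begin{proof}
After multiplying $f$ by a regular function on $Y_1(N)$, we may assume that it
is holomorphic on $\Hup$. Then $f^m\in R_K$, so $G\in R_K$. If $\chi$ is a
congruence character, then $f$ has bounded denominators. So $w\in\Frac R_K$,
and $w$ is integral.

Conversely, if $w$ is integral, then $f\in t^hR_K$. The theorem of Calegari,
Dimitrov and Tang \cite[Theorem 1.0.1 and Remark 6.3.1]{CDT} says the
following. Let $g$ be holomorphic on $\Hup$, modular of integer weight for a
finite index subgroup of $\SL_2(\Z)$, and meromorphic at the cusps. If
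$g\in\OO_K[[t^{1/n}]]$ for some $n$, then $g$ is modular for a congruence
subgroup. We apply this to an integer multiple of $f\Delta^j$ with $j$ large.
\end{proof}

Let $\Omega_1\subset\Omega$ be the group of classes of characters of the groups
$\Gamma_1(N)$. By the proposition, $\kappa$ is injective on $\Omega_1$ and the
Galois action descends to $\Omega_1$. By Lemma~\ref{lem:cong}(1), the torsion
of $J_1(N)$ embeds in $\Omega_1$. Let $B(M)$ be the image of the torsion of
$J_0(M)$ in $J_1(M)$, which we also view as a subgroup of $\Omega_1$. It is
zero for $M\le4$. We shall need the following form of Ihara's lemma.

\begin{lem}\label{lem:ihara}
If a finite sum $\sum_{(d,M)=1}V_dy_d$ with $y_d\in B(M)$ vanishes in $\Omega$,
then all $y_d$ vanish.
\end{lem}
\begin{proof}
We remove one prime at a time. It suffices to show that if $r\nmid L$ is prime,
$y_0,\dots,y_n\in\Omega_1$ are fixed by $\Gamma_0(L)$, and
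$\sum_iV_{r^i}y_i=0$ with $n\ge1$, then $y_n=0$.

The relation shows that $V_{r^n}y_n$ is fixed by $\Gamma_0(Lr^{n-1})$. So the
stabilizer $H$ of $y_n$ in $\SL_2(\Q)$ contains $g=\mat10{L/r}1$ as well as
$\Gamma_0(L)$. Let $\overline H$ and $U$ be the closures of $H$ and
$\Gamma_0(L)$ in $\SL_2$ of the finite adeles. Since $U$ is open and
$U\cap\SL_2(\Q)=\Gamma_0(L)$, we have $\overline H\cap\SL_2(\Q)=H$. The
component of $g$ away from $r$ lies in $U$. So $\overline H$ contains the
component of $g$ at $r$, which generates $\SL_2(\Q_r)$ together with
$\SL_2(\Z_r)$. Hence $\diag(r,r^{-1})\in H$, that is, $V_{r^2}y_n=y_n$.

Let $w$ represent $\kappa(y_n)$. Then $v(t)=w(t)/w(t^{r^2})$ is integral, and
so is $w=\prod_{j\ge0}v(t^{r^{2j}})$. Thus $y_n=0$.
\end{proof}

\subsection{Rational classes}
Let $\Omega_\Q$ be the group of $x\in\Omega_1$ for which $\kappa(x)$ has a
representative $w$ with rational coefficients. Its elements are fixed by the
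Galois group. It contains the rational torsion points of $J_1(N)$, because
$X_1(N)$ has a rational point and so these are classes of rational divisors.
We can write uniquely
\begin{equation}\label{eq:product}
w=\prod_{n\ge1}(1-t^n)^{c_n},\qquad c_n=\sum_{d\mid n}a_d,\qquad a_d\in\Q,
\end{equation}
and $w$ is integral if and only if all $a_d$ are integers. Hence
\[
\ex(x)=\sum_{d\ge1}(a_d\bmod\Z)\,V_d
\]
defines an injective homomorphism from $\Omega_\Q$ to infinite formal sums, and
$\ex(V_dx)=V_d\,\ex(x)$. The class of $\eps(a)$ is that of the weight $0$
function $\eta_a/\eta^{|a|}$. So it lies in $\Omega_\Q$, and
$\ex(\eps(a))=a\bmod\Z$.

\begin{lem}\label{lem:P}
The map $\ex$ of Section~\ref{sec:main} is well defined on $P(M)$, its kernel
is $\Sigma(M)$, and $P(M)$ is finite.
\end{lem}
\begin{proof}
We have just seen that it is well defined. Its kernel consists of the
unramified congruence characters, which are Dirichlet characters by
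Lemma~\ref{lem:cong}(1). If $\eps(a)+\psi$ is unramified, the orders of
$\eta_a$ at the cusps lie in $\varphi(M)^{-1}\Z$. These orders depend linearly
on $a$. They vanish only for $a=0$, since then $\eta_a$ has weight $0$ and is
constant. So the denominators of $a$ are bounded in terms of $M$.
\end{proof}

\begin{prop}\label{prop:weight}
Let $x\in\Omega_\Q$, and suppose that $\ex(x)$ is supported on the divisors of
$M$. Then $x$ is the class of $\eps(a)$ for some $a=\sum_{d\mid M}a_dV_d$ with
$|a|=0$.
\end{prop}
\begin{proof}
After subtracting such a class, we may assume that $\ex(x)=\nu V_1\bmod\Z$ with
$\nu\in\Q$. We must show that $x=0$. For $g=\mat abcd\in\GL_2(\Q)^+$ consider
\[
u_g(z)=\eta(gz)^\nu\,(cz+d)^{-\nu/2}\,\eta(z)^{-\nu},
\]
with any branch of the middle factor. A power of $u_g$ is a modular function
for a congruence subgroup, so $u_g$ defines a class $\lambda(g)\in\Omega$. Since
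$u_{gg'}$ is a constant multiple of $(u_g\circ g')u_{g'}$, the map $\lambda$ is a
$1$-cocycle. It vanishes on $\SL_2(\Z)$, where $u_g$ is constant.

Suppose that $x$ comes from $\Gamma_1(N)$. The cocycles $\lambda$ and
$g\mapsto xg-x$ both vanish on $\Gamma_1(N)$. They also agree on each
$\diag(d,1)$, because $\ex$ sends both values to $\nu(V_d-V_1)$. The set on
which two cocycles agree is a subgroup. Here it contains the conjugates of
$\tau$ and $\bar\tau_N$ by $\diag(u,1)$ for all rational $u>0$, so it contains
$\SL_2(\Q)$. Thus $x$ is fixed by $\SL_2(\Z)$, and $x=0$ by
Lemma~\ref{lem:inv}.
\end{proof}

\section{Torsion with good reduction everywhere}
In this section $M\ge5$, and $\mathcal J$ denotes the Jacobian of $X_1(M)$ over
$\Z[1/M]$.

\begin{lem}\label{lem:mu}
Let $\ell\nmid M$ be prime. Then $\mathcal J$ has no closed subgroup scheme
isomorphic to $\mu_\ell$.
\end{lem}
\begin{proof}
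By Cartier duality, such a subgroup gives a geometrically nontrivial \'etale
$\Z/\ell\Z$-torsor $X'\to X_1(M)$ over $\Z[1/M]$ that is trivial along the
section $\infty$. Over $K=\Q(\zeta_\ell)$, its function field is obtained by
adjoining a function $f$ with $f^\ell\in K(X_1(M))$. The character $\chi$ of
$f$ is nonzero and unramified. Write $f=t^hwG$ as in \eqref{eq:factor}, with
$m=\ell$.

The torsor is trivial over $\Z[1/M][[t]]$. So $f$, and hence $w$, lies in the
fraction field of $\OO_K[1/M][[t]]$. This ring is normal and contains $w^\ell$,
so it contains $w$. On the other hand $w\in\OO_K[1/\ell][[t]]$ by the binomial
series. Therefore $w$ is integral. By Proposition~\ref{prop:kappa} and
Lemma~\ref{lem:cong}(1) we get $\chi=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:constant}
Let $\ell\nmid M$ be prime, let $k\ge1$, and let $H$ be the group of points of
$B(M)[\ell^k]$ fixed by all inertia groups at primes other than $\ell$. Then
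the Zariski closure of $H$ in $\mathcal J$ is a constant group scheme. In
particular, the points of $H$ are rational.
\end{prop}
\begin{proof}
The closure is finite and flat over $\Z[1/M]$, and $H$ also defines a finite
\'etale group scheme over $\Z[1/\ell]$. These glue to a finite flat group scheme
$\mathcal H$ over $\Z$. The closures of the terms of a composition series of the
Galois module $H$ give a filtration of $\mathcal H$ with finite flat quotients.

Let $W$ be the generic fibre of one of these quotients. It is a subquotient of
$J_0(M)[\ell^\infty]$. So every constituent of $W\otimes\overline\F_\ell$ occurs
in the mod $\ell$ representation of a weight $2$ eigenform on $\Gamma_0(M)$. A
two-dimensional constituent would be odd, irreducible, unramified outside
$\ell$ and finite at $\ell$, with cyclotomic determinant. It would have level
$1$ and weight $2$ in the sense of Serre \cite[\S2.8]{Se}. Since
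$S_2(\SL_2(\Z))=0$, this is impossible by the level one case of Serre's
conjecture \cite{Ta,Kh}. Thus the constituents are characters unramified outside
$\ell$. These are powers of the cyclotomic character, so $W$ has order $\ell$.

The only group schemes of order $\ell$ over $\Z$ are $\Z/\ell\Z$ and $\mu_\ell$
\cite{TO}. Every extension $0\to\Z/\ell\Z\to E\to\mu_\ell\to0$ over $\Z$ splits,
also for $\ell=2$ \cite[Chapter I, \S2]{Ma1}. So if $\mu_\ell$ occurred in the
filtration, we could move it to the bottom, against Lemma~\ref{lem:mu}. Hence
$\mathcal H$ is \'etale over $\Z$, and it is constant by Minkowski's theorem.
\end{proof}

\begin{prop}\label{prop:hecke}
Let $x\in B(M)$ be a rational point, and let $r\nmid M$ be prime. Then the
coefficient of $V_d$ in $\ex(x)$ vanishes whenever $r\mid d$.
\end{prop}
\begin{proof}
We may assume that $\ell^kx=0$ for a prime $\ell$. Reduction modulo $r$ is
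injective on the rational points of $B(M)[\ell^k]$. This is standard for
$r\ne\ell$, and it follows from Proposition~\ref{prop:constant} for $r=\ell$.
The diamond operators fix $x$. Frobenius fixes the reduction of $x$, so
Verschiebung multiplies it by $r$. The Eichler--Shimura relation now gives
$T_rx=(1+r)x$.

If $x$ is the character of $f$, then the class of $T_rx$ in $\Omega$ is that of
$f(rz)\prod_{b=0}^{r-1}f((z+b)/r)$. Hence, with $w$ as in \eqref{eq:product},
$\kappa(T_rx)$ is represented by $w(t^r)\prod_{\zeta^r=1}w(\zeta t^{1/r})$.
Comparing the exponents of $1-t^n$, we obtain in $\Q/\Z$
\[
c_n+rc_{nr}=(1+r)c_n\quad(r\nmid n),\qquad
c_{n/r}+rc_{nr}=(1+r)c_n\quad(r\mid n).
\]
Fix $n$ prime to $r$ and put $b_i=c_{nr^i}-c_{nr^{i-1}}\in\Q/\Z$ for $i\ge1$.
Then $rb_1=0$, $b_i=rb_{i+1}$ and $\ell^kb_i=0$. If $r\ne\ell$, all $b_i$ vanish
by induction. If $r=\ell$, then $b_i=\ell^kb_{i+k}=0$. So $c_{nr}\equiv c_n$
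modulo $\Z$ for all $n$, and the claim follows by M\"obius inversion.
\end{proof}

\section{The kernel for coprime levels}

\subsection{General case}
The main step is the following proposition.

\begin{prop}\label{prop:key}
Let $M$ and $M'$ be coprime. Let $x_d\in B(M)$ for $d\mid M'$ and $y_e\in B(M')$
for $e\mid M$, and suppose that
\begin{equation}\label{eq:relation}
\sum_{d\mid M'}V_dx_d+\sum_{e\mid M}V_ey_e=0\quad\text{in }\Omega .
\end{equation}
Then each $x_d$ is the class of some $\eps(a)$, with $a$ supported on the
divisors of $M$ and $|a|=0$. The same holds for each $y_e$, with $M'$ in place
of $M$.
\end{prop}
\begin{proof}
We may assume that all $x_d$ and $y_e$ have order a power of one prime $\ell$.
By symmetry we may also assume that $\ell\nmid M$.

Let $\sigma$ lie in an inertia group at a prime $r\ne\ell$. If $r\nmid M$, then
$\sigma$ fixes the $x_d$ by good reduction. If $r\mid M$, then $\sigma$ fixes
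the $y_e$. In that case $\sum_dV_d(\sigma x_d-x_d)=0$, and $\sigma$ fixes the
$x_d$ by Lemma~\ref{lem:ihara}. So the $x_d$ are rational, by
Proposition~\ref{prop:constant}. It follows that $\sum_eV_e(\sigma y_e-y_e)=0$
for every $\sigma$ in the Galois group. By Lemma~\ref{lem:ihara} again, the
$y_e$ are rational.

By Proposition~\ref{prop:hecke}, $\ex(x_d)$ is supported on the divisors of
powers of $M$, and $\ex(y_e)$ on the divisors of powers of $M'$. Apply $\ex$ to
\eqref{eq:relation}. Let $d\mid M'$, and let $n$ divide a power of $M$ but not
$M$ itself. The second sum does not involve $V_{nd}$. The coefficient of
$V_{nd}$ in the first sum is the coefficient of $V_n$ in $\ex(x_d)$, which
therefore vanishes. Thus $\ex(x_d)$ is supported on the divisors of $M$. In the
same way $\ex(y_e)$ is supported on the divisors of $M'$.
Proposition~\ref{prop:weight} completes the proof.
\end{proof}

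\begin{lem}\label{lem:newman}
In the notation of Theorem~\ref{thm:coprime}, suppose that $x=(x_{i,d})$
satisfies \textup{(1)} and \textup{(2)}. Then $\xi_i=\sum_dx_{i,d}$ lies in
$\Sigma(M_i)$, and $\Phi(x)$ is the Dirichlet character $\sum_i\xi_i$.
\end{lem}
\begin{proof}
In (2), substitute $1$ for $V_p$ for all primes $p\nmid M_i$. The terms with
first index $j\ne i$ vanish, because the coefficients of $\ex(x_{j,d})$ add up
to zero in $\Q/\Z$. We get $\ex(\xi_i)=0$, so $\xi_i\in\Sigma(M_i)$. After
subtracting $\xi_i$ from $x_{i,1}$, we may assume that all $\xi_i$ vanish, and we
must show that $\Phi(x)=0$.

Write $x_{i,d}=\eps(a_{i,d})+\psi_{i,d}$. By choosing the data for $d=1$ last,
we can arrange that $\sum_da_{i,d}=0$ and $\sum_d\psi_{i,d}=0$ for each $i$.
Since $V_d\psi=\psi$ and $V_d\,\eps(a)=\eps(V_da)$, we have
\[
\Phi(x)=\eps(b),\qquad b=\sum_{i,d}V_d\,a_{i,d}=\sum_{n\mid N}b_nV_n .
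\]
The $b_n$ are integers by (2), and $|b|=0$. As $\Phi(x)$ is unramified,
\eqref{eq:values} shows that $24$ divides $\sum nb_n$ and $\sum(N/n)b_n$.
Moreover, since $\sum_da_{i,d}=0$,
\[
\prod_{n\mid N}n^{b_n}=\prod_{i,d}d^{\,|a_{i,d}|},
\]
and this is a rational square because each $|a_{i,d}|$ is even. By the
criterion of Newman and Ligozat \cite[Proposition 3.2.1]{Lig}, these conditions
imply that $\eta_b$ is invariant under $\Gamma_0(N)$. So $\eps(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
The conditions are sufficient by Lemma~\ref{lem:newman}. Conversely, let $x$ be
a torsion point of $\ker\Phi$. Fix $i$, and put $M=M_i$ and $M'=N/M_i$. For
$j\ne i$ and $d\mid N/M_j$, we can write $V_dx_{j,d}=V_e(V_{d/e}x_{j,d})$, where
$e=\gcd(d,M)$ and $V_{d/e}x_{j,d}\in J_0(M')$. So $\Phi(x)=0$ gives a relation
of the form \eqref{eq:relation}. By Proposition~\ref{prop:key}, each $x_{i,d}$
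differs from some $\eps(a)$ by a congruence character of $\Gamma_0(M_i)$.
Lemma~\ref{lem:cong}(2) now gives (1), and applying $\ex$ to $\Phi(x)=0$ gives
(2). By Lemma~\ref{lem:newman}, $\sum_i\xi_i=0$. The $\xi_i$ are Dirichlet
characters with pairwise coprime moduli, so each of them vanishes. This is (3).

In particular, $\ker\Phi$ has finitely many torsion points, by
Lemma~\ref{lem:P}. It is a closed subgroup of an abelian variety, so it is
finite and all its points are torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Let $K_i$ be the subgroup of $\ker\Phi$ whose only nonzero coordinates have
first index $i$. The map $x\mapsto\sum_dV_dx_{1,d}$ identifies
$\ker\Phi/(K_1\times K_2)$ with $A_1\cap A_2$. For $x\in\ker\Phi$ put
\[
\rho(x)=\sum_{d\mid M_2}V_d\,\ex(x_{1,d})=-\sum_{e\mid M_1}V_e\,\ex(x_{2,e}).
\]
We regard $\rho(x)$ as a matrix over $\Q/\Z$, with the coefficient of $V_{ed}$
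in row $e\mid M_1$ and column $d\mid M_2$. Its columns are the $\ex(x_{1,d})$
and its rows are the $-\ex(x_{2,e})$. By Theorem~\ref{thm:coprime}, the kernel
of $\rho$ is $K_1\times K_2$.

Conversely, take a matrix with columns in $C(M_1)$ and rows in $C(M_2)$. Lift
its columns to $P(M_1)$ and the negatives of its rows to $P(M_2)$. This gives a
point $x$ that satisfies (1) and (2). Subtracting $\xi_i\in\Sigma(M_i)$ from
$x_{i,1}$ makes (3) hold as well. So the image of $\rho$ is the group of all such
matrices. Since $\Tor_1^\Z$ is left exact in each variable and
$\Tor_1^\Z(C,\Q/\Z)=C$ for torsion groups $C$, this group is
$\Tor_1^\Z(C(M_1),C(M_2))$.

We have also shown that the Galois-equivariant map $A_1\cap A_2\to\Omega_1$ is
injective with image in $\Omega_\Q$. So the points of $A_1\cap A_2$ are
rational.
\end{proof}

\subsection{$N=pq$}
It remains to compute $C(p)$.

\begin{lem}\label{lem:prime}
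For a prime $p$, the group $\Sigma(p)$ has order $n_p$, and $C(p)$ is generated
by $n_p^{-1}(V_1-V_p)$.
\end{lem}
\begin{proof}
For $p\le3$ we have $J_0(p)=0$ and $n_p=1$. Let $p\ge5$. The lower right entry of
an element of finite order in $\Gamma_0(p)$ has the same order in
$\F_p^\times$, and these entries generate the subgroup $\mu_{12}(\F_p)$. Hence
$\Sigma(p)$ has order $(p-1)/\gcd(12,p-1)=n_p$.

Write $a=c(V_1-V_p)+2jV_1$ with $c\in\Q$ and $j\in\Z$. The stabilizers of the two
cusps are generated by $-1$ together with $\tau$ and $\bar\tau_p$ respectively.
By \eqref{eq:values}, $\eps(a)+\psi$ vanishes on $\tau$ and $\bar\tau_p$ if and
only if
\[
c(p-1)/2-j\in12\Z,\qquad j(p+1)\in12\Z .
\]
Since $\gcd(12,p-1)\gcd(12,p+1)=24$, a suitable $j$ exists exactly when
$c\in n_p^{-1}\Z$.

Given such $c$ and $j$, we must choose $\psi$ so that $\eps(a)+\psi$ vanishes on
the elements of finite order. On these elements $\eps(a)=jv$, where
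$v=\eps(2V_1)$, because $(\eta(z)/\eta(pz))^c$ has no zero in $\Hup$. We have
$v(-1)=1/2$, so $v=\pm1/4$ on elements of order $4$. Elements of order $3$ exist
only if $p\equiv1\pmod3$, and then $3\mid j$. Elements of order $4$ exist only
if $p\equiv1\pmod4$, and then $j$ is even. So the requirements are that $\psi$
take the value $j/2$ at $-1$, the value $0$ at elements of order $3$, and the
value $j/4$ at elements of order $4$. These values define a character of
$\mu_{12}(\F_p)$, which we extend to $\F_p^\times$.
\end{proof}

We can now prove Theorem~\ref{thm:pq}, which we restate.

\begin{thms}
The kernel of $J_0(p)^2\times J_0(q)^2\to J_0(pq)$ consists of the points
$(x,-x,-y,y)$ with $x\in P(p)$, $y\in P(q)$ and $c(x)=c(y)$. It has order
$n_pn_q\gcd(n_p,n_q)$, and the two images meet in a cyclic group of order
$\gcd(n_p,n_q)$.
\end{thms}
\begin{proof}
Conditions (1) and (3) of Theorem~\ref{thm:coprime} say that the point has the
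form $(x,-x,-y,y)$ with $x\in P(p)$ and $y\in P(q)$. Condition (2) then reads
\[
\bigl(c(x)-c(y)\bigr)(V_1-V_p)(V_1-V_q)=0 .
\]
The remaining assertions follow from Lemmas~\ref{lem:P} and~\ref{lem:prime} and
Theorem~\ref{thm:tor}.
\end{proof}

\begin{remark}
The class of $(0)-(\infty)$ lies in $P(p)$ and has $c=24/(p-1)$. So the cuspidal
subgroup maps onto $2C(p)$. This accounts for the odd part of the intersection,
in agreement with \cite{Ri2}, but it misses a factor $2$ whenever
$p\equiv q\equiv1\pmod8$. For example, for $p=17$ and $q=97$ the intersection is
cyclic of order $4$.
\end{remark}

\section{Powerful levels}
In this section we prove Theorem~\ref{thm:powerful}. Let $N$ and $R$ be as in
that theorem, and let $s$ be the number of primes dividing $N$. Put $M=N/R^2$,
$\Gamma=\Gamma_0(M)$ and $Y=X_0(M)$. By hypothesis, $M$ has at least two prime
divisors. For $u,v\mid R$ let
\[
\Gamma_{u,v}=\left\{\mat abcd\in\Gamma:\ u\mid b,\ Mv\mid c\right\},\qquad
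X_{u,v}=\Gamma_{u,v}\backslash\Hup^* .
\]
The map $z\mapsto z/u$ identifies $X_{u,v}$ with $X_0(Muv)$. Then
$X_{R,R}=X_0(N)$, and its projections to $X_{R,R/p}$ and $X_{R/p,R}$ are the two
degeneracy maps to $X_0(N/p)$. The group of components of $\ker\delta$ is the
torsion subgroup of
\[
Q=\operatorname{coker}\Bigl(\bigoplus_{p\mid N}H^1(X_0(N/p),\Z)^2\to
H^1(X_0(N),\Z)\Bigr).
\]

For $p\mid N$, let $\mathcal G_p$ be the bipartite graph with vertex sets
$S_p=\Gamma/\Gamma_{p,1}$ and $S_p'=\Gamma/\Gamma_{1,p}$, and edge set
$E_p=\Gamma/\Gamma_{p,p}$. If $p\mid M$, it is the complete bipartite graph with
$p$ vertices on each side. If $p\nmid M$, both vertex sets are
$\mathbb P^1(\F_p)$, and two vertices are joined when they are distinct points.
In both cases $\mathcal G_p$ is connected. So its augmented cochain complex
\[
L_p:\quad\Z\to\Z^{S_p}\oplus\Z^{S_p'}\to\Z^{E_p},
\]
placed in degrees $0,1,2$, has as its only cohomology the free group
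$\sigma_p=H^1(\mathcal G_p,\Z)$ in degree $2$. Put $L=\bigotimes_pL_p$ and
$\sigma=\bigotimes_p\sigma_p$.

Let $\mathcal L$ be the complex of sheaves on $Y$ formed by the direct images of
the constant sheaves $\Z$ on the $X_{u,v}$. The term for $(u,v)$ has degree equal
to the number of prime factors of $uv$, counted with multiplicity. The
differentials are the pullback maps, with the same signs as in $L$. Each
$\Gamma/\Gamma_{u,v}$ is the product of its local factors. So if $y\in Y$ is the
image of $z\in\Hup^*$, the stalk $\mathcal L_y$ is the complex of invariants of
$L$ under the stabilizer $\Gamma_z$. Let $\mathcal F$ be the cohomology sheaf of
$\mathcal L$ in degree $2s$.

\begin{lem}\label{lem:stalk}
The complex $\mathcal L$ is exact below degree $2s$, and the stalks of
$\mathcal F$ are free. The kernel $D_y$ of
$\mathcal F_y\otimes\Q/\Z\to\sigma\otimes\Q/\Z$ is zero unless $M$ is a square
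and $y$ is a cusp of denominator $\sqrt M$. In that case
\[
D_y\cong\prod_{p\mid M}(\Z/p\Z)^{\prod_{r\mid N,\,r\ne p}\beta_r}.
\]
\end{lem}
\begin{proof}
If $\Gamma_z=\{\pm1\}$, then $\mathcal L_y=L$ and there is nothing to prove.

Suppose that $Z=\Gamma_z/\{\pm1\}$ has order $\ell\in\{2,3\}$. Choose a prime
$p\mid M$ with $p\ne\ell$. A generator $\mat abcd$ of $Z$ acts on
$S_p\cong\F_p$ by an affine map with multiplier $a^2$. This multiplier is not
$1$, because the trace is $0$ for $\ell=2$ and $\pm1$ for $\ell=3$. So $Z$ fixes
one point of $S_p$ and permutes the others freely. The tensor factor
$\Z\to\Z^{S_p}$ of $L_p$ is therefore the direct sum of a contractible complex
and a free $\Z[Z]$-module $F$ in degree $1$. The functor $(F\otimes-)^Z$ is
exact. Hence the only cohomology of $L^Z$ is $\sigma^Z$, in degree $2s$. As
$\sigma/\sigma^Z$ is torsion free, $D_y=0$.

Now let $z=a/c$ with $c\mid M$ and $\gcd(a,c)=1$. Up to sign, its stabilizer is
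generated by
\[
g=\mat{1-hac}{ha^2}{-hc^2}{1+hac},\qquad h=M/\gcd(c^2,M).
\]
The order of $g$ on $\mathcal G_p$ is a power of $p$. These orders are pairwise
coprime, so $\mathcal L_y$ is the tensor product of the augmented cochain
complexes of the connected graphs $\mathcal G_p/g$. Its only cohomology is the
free group $\bigotimes_pH^1(\mathcal G_p/g,\Z)$. We have $g\in\Gamma_{p,1}$ if
and only if $p\mid ha^2$, and $g\in\Gamma_{1,p}$ if and only if $pM\mid hc^2$.
There are three cases.
\begin{enumerate}
\item Suppose that $p\mid M$ and $v_p(c^2)\ne v_p(M)$. Then $g$ acts trivially
on one side of $\mathcal G_p$ and transitively on the other. The quotient is a
tree, so $\mathcal F_y=0$.
\item Suppose that $p\mid M$ and $v_p(c^2)=v_p(M)$. Then $g$ acts transitively
on both sides. So $\mathcal G_p$ is a connected cyclic covering of degree $p$ of
a graph with two vertices and $p$ edges. The group $H^1(\mathcal G_p/g,\Z)$ has
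rank $p-1$, and its map to $\sigma_p$ has elementary divisors $1,\dots,1,p$.
\item Suppose that $p\nmid M$. Then $g$ fixes one vertex on each side, and the
quotient has four vertices and $p+1$ edges. So $H^1(\mathcal G_p/g,\Z)$ has rank
$p-2$. A loop based at the image of a fixed vertex lifts to a loop. Hence the
map on $H_1$ is onto, and all elementary divisors of the map to $\sigma_p$ are
$1$.
\end{enumerate}
The first case occurs for some $p$ unless $c^2=M$. If $c^2=M$, taking the tensor
product gives the formula for $D_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powerful}]
By Lemma~\ref{lem:stalk}, $H^1(Y,\mathcal F)$ is the hypercohomology of
$\mathcal L$ in degree $2s+1$. The first page of the hypercohomology spectral
sequence has three rows, formed by the groups $H^j(X_{u,v},\Z)$ for $j=0,1,2$.
The row $j=0$ is a tensor product of exact complexes $\Z\to\Z^2\to\Z$. In the row
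$j=2$, each pullback is multiplication by a degree, so this row is also a tensor
product over the primes $p\mid N$. For $p\mid M$ the factor is the Koszul complex
of $(p,p)$, on which multiplication by $p$ is homotopic to zero. There are two
such primes, so this row is exact as well. Therefore $Q\cong H^1(Y,\mathcal F)$.

Next we show that $(\sigma\otimes\Q/\Z)^\Gamma=0$. For $p\mid M$ we have
$\sigma_p=(\Z^{S_p}/\Z)\otimes(\Z^{S_p'}/\Z)$. The element $g=\tau^{R/p}$ acts as
a $p$-cycle on $S_p$, and it acts trivially on $S_p'$ and on the other graphs. So
$1+g+\dots+g^{p-1}$ kills $\sigma$, and the invariants are killed by $p$. This
holds for two primes $p$, which proves the claim.

Thus every global section of $\mathcal F\otimes\Q/\Z$ is supported at the cusps
and elliptic points. It follows that
$H^0(Y,\mathcal F\otimes\Q/\Z)=\bigoplus_yD_y$, which is finite. The exact
sequence
\[
0\to\mathcal F\to\mathcal F\otimes\Q\to\mathcal F\otimes\Q/\Z\to0
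\]
identifies this group with the torsion subgroup of $H^1(Y,\mathcal F)$. If $N$ is
not a square, then neither is $M$, and all $D_y$ vanish. If $N$ is a square, then
$Y$ has $\varphi(\sqrt M)=\varphi(\sqrt N/R)$ cusps of denominator $\sqrt M$, and
$p\mid M$ if and only if $p^4\mid N$. The theorem follows from
Lemma~\ref{lem:stalk}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on
$\Gamma_0(m)$}, Math. Ann. 185 (1970), 134--160.
\bibitem{Be} F. R. Beyl, \emph{The Schur multiplicator of $\SL(2,\Z/m\Z)$ and the
congruence subgroup property}, Math. Z. 191 (1986), 23--42.
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded
denominators conjecture}, J. Amer. Math. Soc. 38 (2025); arXiv:2109.09040.
\bibitem{Cs} J. A. Csirik, \emph{The kernel of the Eisenstein ideal}, J. Number
Theory 92 (2002), 348--375.
\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves},
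Seminar on Fermat's Last Theorem, CMS Conf. Proc. 17, 1995, 39--133.
\bibitem{Kh} C. Khare, \emph{Serre's modularity conjecture: the level one case},
Duke Math. J. 134 (2006), 557--589.
\bibitem{Lig} G. Ligozat, \emph{Courbes modulaires de genre 1}, M\'em. Soc. Math.
France 43 (1975).
\bibitem{Li1} S. Ling, \emph{The old subvariety of $J_0(pq)$ and the Eisenstein
kernel in Jacobians}, Israel J. Math. 84 (1993), 365--384.
\bibitem{Li2} S. Ling, \emph{Shimura subgroups and degeneracy maps}, J. Number
Theory 54 (1995), 39--59.
\bibitem{Ma1} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ.
Math. IH\'ES 47 (1977), 33--186.
\bibitem{Ma2} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math.
44 (1978), 129--162.
\bibitem{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational
torsion of modular Jacobians}, preprint, arXiv:2612.16634.
\bibitem{Ri1} K. A. Ribet, \emph{Congruence relations between modular forms},
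Proc. Internat. Congress of Mathematicians (Warsaw, 1983), 503--514.
\bibitem{Ri2} K. A. Ribet, \emph{The old subvariety of $J_0(pq)$}, Arithmetic
Algebraic Geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 293--307.
\bibitem{Se} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e 2
de $\mathrm{Gal}(\Qbar/\Q)$}, Duke Math. J. 54 (1987), 179--230.
\bibitem{Sh} G. Shimura, \emph{Introduction to the Arithmetic Theory of
Automorphic Functions}, Princeton University Press, 1971.
\bibitem{Ta} J. Tate, \emph{The non-existence of certain Galois extensions of $\Q$
unramified outside 2}, Contemp. Math. 174 (1994), 153--156.
\bibitem{TO} J. Tate and F. Oort, \emph{Group schemes of prime order}, Ann. Sci.
\'Ecole Norm. Sup. (4) 3 (1970), 1--21.
\bibitem{Va} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and
applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005), 281--316.
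\end{thebibliography}

\end{document}
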